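# A short proof of the log-Sobolev inequality for GEM diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Wang constructed the Dirichlet form of the GEM diffusion and proved Poincaré and log-Sobolev inequalities for it. Their proof imports its main estimate, a log-Sobolev inequality for Beta laws, from Stannat. We give a self-contained proof of their theorem. The main estimate follows from three elementary inequalities, applied to the splitting of Beta$(p,q)$ into Beta$(p+1,q)$ and Beta$(p,q+1)$. The argument treats all positive parameters at once. It also improves their constant from $\inf_k(a_k\wedge b_k)/320$ to $\inf_k\sqrt{a_kb_k}/2$.

## 1. The theorem and its history

For a probability measure $\nu$, write $\nu(F)=\int F\,d\nu$ and
$$\operatorname{Var}_\nu F=\nu(F^2)-\nu(F)^2,\qquad \operatorname{Ent}_\nu F=\nu(F\log F)-\nu(F)\log\nu(F),$$
with $0\log0=0$. Let $\pi_{p,q}$ be the Beta law on $[0,1]$, with density $x^{p-1}(1-x)^{q-1}/\mathrm B(p,q)$.

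Fix numbers $p_k,q_k>0$ for $k\ge1$, and let $\mu=\bigotimes_k\pi_{p_k,q_k}$. The simplex
$$\bar\Delta_\infty=\Big\{y\in[0,1]^{\mathbb N}:\sum_i y_i\le1\Big\}$$
is compact in the product topology. The stick-breaking map $\Phi:[0,1]^{\mathbb N}\to\bar\Delta_\infty$ and the GEM law $\Xi$ are
$$\Phi(x)_i=x_i\prod_{l<i}(1-x_l),\qquad \Xi=\mu\circ\Phi^{-1}.$$

Put $r_0=1$, $r_k=1-y_1-\dots-y_k$ and $e_{ki}=\delta_{ki}r_{k-1}-y_k$. All the $y_k$ and $r_k$ are positive $\Xi$-almost everywhere, so we may define
$$A_{ij}=y_iy_j\sum_{k\le i\wedge j}\frac{e_{ki}e_{kj}}{y_kr_k},\qquad 
V_i=y_i\sum_{k\le i}\frac{e_{ki}\big(p_kr_{k-1}-(p_k+q_k)y_k\big)}{y_kr_k}.$$
Let $\mathcal C$ consist of the restrictions to $\bar\Delta_\infty$ of the smooth functions on $[0,1]^{\mathbb N}$ that depend on finitely many coordinates. For $f,g\in\mathcal C$, set
$$\Gamma(f,g)=\sum_{i,j}A_{ij}\,\partial_if\,\partial_jg,\qquad 
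\mathcal Lg=\sum_{i,j}A_{ij}\,\partial_i\partial_jg+\sum_iV_i\,\partial_ig,\qquad 
\mathcal E(f,g)=\Xi\big(\Gamma(f,g)\big).$$

**Theorem.** *Let $\lambda=\inf_k(p_k+q_k)$ and $\beta=\frac14\inf_k\sqrt{p_kq_k}$.*

1. *For all $f,g\in\mathcal C$, we have $\mathcal E(f,g)=-\Xi(f\,\mathcal Lg)$.*
2. *The form $(\mathcal E,\mathcal C)$ is closable in $L^2(\bar\Delta_\infty,\Xi)$. Its closure $(\mathcal E,\mathcal D)$ is a conservative regular Dirichlet form.*
3. *For all $f\in\mathcal D$, we have $\lambda\operatorname{Var}_\Xi f\le\mathcal E(f,f)$.*
4. *If $\beta>0$, then $\beta\operatorname{Ent}_\Xi(f^2)\le\mathcal E(f,f)$ for all $f\in\mathcal D$.*

### Relation to the original statement

The main theorem of Feng and Wang [5, Theorem 3.1] makes these four assertions for parameters $a_k,b_k>0$, under the standing assumption $\inf_kb_k\ge\frac12$. Its constants are $\inf_k(a_k+b_k)$ in part 3 and $\inf_k(a_k\wedge b_k)/320$ in part 4.

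The operator printed in [5] lacks a factor $\frac12$ in its second-order term, as the authors note in [6, §1]. Our formulation covers both ways of repairing this.

- With $(p_k,q_k)=(2a_k,2b_k)$, the measure $\Xi$ and the form $\mathcal E$ are exactly those of [5], and $\frac12\mathcal L$ is the corrected generator. We get $\lambda=2\inf_k(a_k+b_k)$ and $\beta=\frac12\inf_k\sqrt{a_kb_k}$.
- With $(p_k,q_k)=(a_k,b_k)$, the operator $\mathcal L$ is the one printed in [5]. We get $\lambda=\inf_k(a_k+b_k)$ and $\beta=\frac14\inf_k\sqrt{a_kb_k}$.

The second pair of constants also holds for the halved form used in [6]. In each normalization, our theorem contains that of [5].

### Previous proofs

The difficulty is a log-Sobolev inequality for $\pi_{p,q}$ whose constant is controlled for all parameters. The proof in [5] takes this from Stannat [12, Lemma 2.7], and it takes the Poincaré inequality from the spectrum of the Jacobi operator. It then tensorizes, estimates the coefficients of $\mathcal L$, and passes to a weak limit of finite-dimensional laws. A bound of the same form is quoted in the later work [13].

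When $p,q>\frac12$, the Bakry–Émery criterion [1] applies to $\pi_{p,q}$, and it can give a better constant than ours. The curvature is computed in [6]; see also [8]. When $p\wedge q<\frac12$, the curvature is unbounded below. This already happens for the two-parameter GEM law with $\alpha>\frac12$, where $p_k=1-\alpha$.

A super Poincaré inequality for all $p,q$ is proved in [6, Theorem 2.2]. That proof has three cases, uses Harnack and isoperimetric inequalities, and leaves the dependence of the constant on the parameters unspecified. For related work on projections of log-Sobolev inequalities, see Miclo [11].

### What is new

The main contribution is the proof of Lemma 1, which replaces Stannat's lemma and is new to my knowledge. It uses no semigroup, curvature bound, Hardy-type criterion or previously known log-Sobolev inequality, and it has no case distinction. The passage to infinite dimensions is also shorter, since it needs neither coefficient estimates nor approximation of $\Xi$.

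Two improvements come with the proof. The minimum of the parameters is replaced by their geometric mean, and the assumption $\inf_kb_k\ge\frac12$ is not needed.

Several of the underlying ideas are classical. Starting from a two-point inequality goes back to Gross [9]. Splitting entropy by successive conditioning is the martingale method, as in Lee and Yau [10] and the localization schemes of Chen and Eldan [3]. Our splitting is one draw from Pólya's urn. Lemmas 2 and 3 are well known, and we include their short proofs for completeness.

## 2. The Beta law

In this section $p,q>0$ and
$$\theta=p+q,\qquad s=p/\theta,\qquad t=q/\theta,\qquad \sigma(x)=x(1-x).$$
We write $\pi=\pi_{p,q}$ and denote its density by $w$. Its mean is $s$ and its variance is $st/(\theta+1)$. The function $\sigma w$ vanishes at $0$ and $1$, and
$$(\sigma w)'(x)=(p-\theta x)\,w(x).\tag{1}$$

Fix $g\in C^1[0,1]$. By Cauchy–Schwarz, $(g(z)-g(y))^2\le(z-y)\int_y^zg'(x)^2dx$ for $y<z$. Hence every finite measure $\kappa$ on $\{0\le y<z\le1\}$ satisfies
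$$\int\big(g(z)-g(y)\big)^2d\kappa\le\int_0^1g'(x)^2\Big(\int_{\{y<x<z\}}(z-y)\,d\kappa\Big)dx.\tag{2}$$

**Lemma 1.** *For all $p,q>0$,*
$$\operatorname{Ent}_\pi(g^2)\le\frac4{\sqrt{pq}}\;\pi(\sigma g'^2).$$

*Proof.* Put $H=\operatorname{Ent}_\pi(g^2)$, $D=\pi(\sigma g'^2)$ and $C=4/\sqrt{pq}$. A subscript $+$ means that $(p,q)$ is replaced by $(p+1,q)$. A subscript $-$ means that it is replaced by $(p,q+1)$. We will show that
$$H-CD\le s\,(H_+-C_+D_+)+t\,(H_--C_-D_-),\tag{3}$$
and then iterate.

Comparing densities gives
$$x\,\pi(dx)=s\,\pi_+(dx),\qquad(1-x)\,\pi(dx)=t\,\pi_-(dx).\tag{4}$$
Thus $\pi=s\pi_++t\pi_-$. With $u=\pi_+(g^2)^{1/2}$ and $v=\pi_-(g^2)^{1/2}$, it follows that
$$D=sD_++tD_-,\qquad H=sH_++tH_-+R,\tag{5}$$
where
$$R=su^2\log u^2+tv^2\log v^2-(su^2+tv^2)\log(su^2+tv^2).$$

*Step 1: two points.* We claim that
$$R\le2\sqrt{st}\,(u-v)^2.\tag{6}$$
This is a crude form of the two-point inequality, whose sharp form is in [4]. By homogeneity we may assume $su^2+tv^2=1$. Cauchy–Schwarz then gives $su+tv\le1$ and $u+v\le\sqrt{1/s+1/t}=1/\sqrt{st}$. Using $\log a^2\le2(a-1)$ for $a>0$, we get
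$$\begin{aligned}
R&\le2\,(su^3+tv^3-1)\\
&\le2\big(su^3+tv^3-(su+tv)(su^2+tv^2)\big)\\
&=2st\,(u+v)(u-v)^2\le2\sqrt{st}\,(u-v)^2 .
\end{aligned}$$

*Step 2: a coupling.* Let
$$\kappa(dy,dz)=\frac{\theta}{\mathrm B(p,q)}\,y^{p-1}(1-z)^{q-1}\,dy\,dz\qquad\text{on }\{0<y<z<1\}.$$
Integrating out $y$ leaves the density $zw(z)/s$. Integrating out $z$ leaves $(1-y)w(y)/t$. So by (4), under $\kappa$ the variable $z$ has law $\pi_+$ and $y$ has law $\pi_-$. The triangle inequality in $L^2(\kappa)$ gives
$$(u-v)^2\le\int\big(g(z)-g(y)\big)^2d\kappa .$$
Writing $z-y=(x-y)+(z-x)$ and integrating powers, we find
$$\int_{\{y<x<z\}}(z-y)\,d\kappa=\frac{\theta}{pq}\,\sigma(x)w(x)\Big(\frac x{p+1}+\frac{1-x}{q+1}\Big).$$
Hence (2) and (4) give
$$(u-v)^2\le\frac\theta{pq}\Big(\frac{sD_+}{p+1}+\frac{tD_-}{q+1}\Big).\tag{7}$$

*Step 3: the constants telescope.* We have
$$C_+=C\sqrt{1-\frac1{p+1}}\le C-\frac{C}{2(p+1)},\qquad\text{and likewise}\qquad C_-\le C-\frac C{2(q+1)}.$$
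Since $\sqrt{st}=\sqrt{pq}/\theta$, inequalities (6) and (7) give
$$R\le\frac C2\Big(\frac{sD_+}{p+1}+\frac{tD_-}{q+1}\Big)\le s\,(C-C_+)D_++t\,(C-C_-)D_- .$$
Together with (5), this is (3).

*Step 4: iteration.* By (3), we can add $1$ to one of the two parameters without decreasing $H-CD$. After $n$ such steps we reach a Beta law $\nu_n$ whose parameters sum to $\theta+n$, and
$$H-CD\le\operatorname{Ent}_{\nu_n}(g^2).$$
The variance of $\nu_n$ is at most $1/n$. So along a subsequence on which the means converge, $\nu_n$ converges weakly to a point mass. Since $g^2$ and $g^2\log g^2$ are continuous on $[0,1]$, the right side tends to $0$ along this subsequence. Thus $H\le CD$. ∎

The Poincaré inequality also follows from (2), by a classical argument (see Cacoullos [2]).

**Lemma 2.** *For all $p,q>0$, we have $\operatorname{Var}_\pi g\le\theta^{-1}\pi(\sigma g'^2)$.*

*Proof.* Let $\kappa$ be the restriction of $\pi\otimes\pi$ to $\{y<z\}$. The left side of (2) is then $\operatorname{Var}_\pi g$. By antisymmetry, $z-y$ has $\pi\otimes\pi$-integral zero over $[0,x]^2$. So by (1),
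$$\int_{\{y<x<z\}}(z-y)\,d\kappa=\int_0^x\!\!\int_0^1(z-y)\,\pi(dz)\,\pi(dy)=\int_0^x(s-y)w(y)\,dy=\frac{\sigma(x)w(x)}\theta .$$
Substituting this in (2) proves the lemma. ∎

## 3. Proof of the theorem

We use the usual tensorization inequalities.

**Lemma 3.** *Let $\nu=\nu_1\otimes\dots\otimes\nu_n$ be a product of probability measures, and let $F$ be bounded and measurable. Then*
$$\operatorname{Var}_\nu F\le\sum_k\nu(\operatorname{Var}_{\nu_k}F),\qquad\text{and, if }F\ge0,\qquad \operatorname{Ent}_\nu F\le\sum_k\nu(\operatorname{Ent}_{\nu_k}F).$$
*Here $\operatorname{Var}_{\nu_k}$ and $\operatorname{Ent}_{\nu_k}$ act on the $k$th variable only.*

*Proof.* By induction it suffices to take $n=2$. Put $F_k=\int F\,d\nu_k$ and $m=\nu(F)$. For the variance, the right side minus the left side equals $\nu\big((F-F_1-F_2+m)^2\big)\ge0$.

For the entropy we may assume $\inf F>0$, by adding $\varepsilon$ to $F$ and letting $\varepsilon\downarrow0$. Since $\log a\ge1-1/a$, the right side minus the left side equals
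$$\nu\Big(F\log\frac{mF}{F_1F_2}\Big)\ge\nu\Big(F-\frac{F_1F_2}m\Big)=0.\qquad∎$$

**Change of variables.** Let $f,g\in\mathcal C$ depend on the first $n$ coordinates. Then $F=f\circ\Phi$ and $G=g\circ\Phi$ are smooth functions of $(x_1,\dots,x_n)$ on the closed cube $[0,1]^n$.

Let $x\in(0,1)^{\mathbb N}$, which is a set of full $\mu$-measure, and put $y=\Phi(x)$. Then $r_k=\prod_{l\le k}(1-x_l)$, so
$$x_k=\frac{y_k}{r_{k-1}},\qquad\sigma(x_k)=\frac{y_kr_k}{r_{k-1}^2}.$$
The coordinate $y_i$ is affine in each $x_k$ and does not depend on $x_k$ for $k>i$. For $k\le i$,
$$\frac{\partial y_i}{\partial x_k}=\frac{y_i(\delta_{ki}-x_k)}{\sigma(x_k)}=\frac{y_i\,e_{ki}\,r_{k-1}}{y_kr_k}.$$
The definitions of the coefficients therefore say that
$$A_{ij}=\sum_k\sigma(x_k)\frac{\partial y_i}{\partial x_k}\frac{\partial y_j}{\partial x_k},\qquad V_i=\sum_k\big(p_k-(p_k+q_k)x_k\big)\frac{\partial y_i}{\partial x_k}.$$
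Put $L_k=\sigma(x_k)\partial_k^2+\big(p_k-(p_k+q_k)x_k\big)\partial_k$. Since $\partial^2y_i/\partial x_k^2=0$, the chain rule gives
$$\Gamma(f,g)\circ\Phi=\sum_{k\le n}\sigma(x_k)\,\partial_kF\,\partial_kG,\qquad(\mathcal Lg)\circ\Phi=\sum_{k\le n}L_kG\qquad\mu\text{-a.e.}\tag{8}$$
The right sides are bounded, so $\Gamma(f,g)$ and $\mathcal Lg$ belong to $L^\infty(\Xi)$.

**Part 1.** Let $w_k$ be the density of $\pi_{p_k,q_k}$. By (1),
$$w_k(x_k)\,L_kG=\partial_k\big(\sigma(x_k)w_k(x_k)\,\partial_kG\big).$$
As $\sigma w_k$ vanishes at both endpoints, integration by parts in $x_k$ gives
$$\mu\big(\sigma(x_k)\,\partial_kF\,\partial_kG\big)=-\mu(F\,L_kG).$$
Sum over $k\le n$ and use (8).

**Part 2.** By Stone–Weierstrass, $\mathcal C$ is uniformly dense in $C(\bar\Delta_\infty)$, and hence dense in $L^2(\Xi)$. By part 1, $\mathcal E$ is the form of the nonnegative symmetric operator $(-\mathcal L,\mathcal C)$. It is therefore closable.

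Given $\varepsilon>0$, choose a smooth $\phi:\mathbb R\to[-\varepsilon,1+\varepsilon]$ that is the identity on $[0,1]$ and satisfies $0\le\phi'\le1$. For $f\in\mathcal C$ we have $\phi\circ f\in\mathcal C$ and
$$\Gamma(\phi\circ f,\phi\circ f)=\phi'(f)^2\,\Gamma(f,f)\le\Gamma(f,f).$$
So the form is Markovian. The closure of a closable Markovian symmetric form is a Dirichlet form [7, Theorem 3.1.1].

The closure is conservative because $1\in\mathcal C$ and $\mathcal E(1,1)=0$. It is regular because $\mathcal C$ is dense both in $\mathcal D$ and in $C(\bar\Delta_\infty)$. The measure $\Xi$ also has full support, since $\mu$ does and $\Phi$ is continuous and onto. A preimage of $y$ is given by $x_k=y_k/r_{k-1}$, with $x_k=0$ when $r_{k-1}=0$.

**Parts 3 and 4.** First let $f\in\mathcal C$. Lemma 3, Lemma 1 and (8) give
$$\operatorname{Ent}_\Xi(f^2)=\operatorname{Ent}_\mu(F^2)\le\sum_{k\le n}\frac4{\sqrt{p_kq_k}}\,\mu\big(\sigma(x_k)(\partial_kF)^2\big)\le\frac1\beta\,\mathcal E(f,f).$$
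The same computation with Lemma 2 gives $\lambda\operatorname{Var}_\Xi f\le\mathcal E(f,f)$.

For $f\in\mathcal D$, choose $f_m\in\mathcal C$ converging to $f$ in the form norm and almost everywhere. The energies, means and second moments converge, which proves part 3. Since $a\log a\ge-1/e$, Fatou's lemma gives
$$\operatorname{Ent}_\Xi(f^2)\le\liminf_m\operatorname{Ent}_\Xi(f_m^2),$$
which proves part 4. ∎

## 4. Two examples

The two-parameter GEM law has $p_k=1-\alpha$ and $q_k=\vartheta+k\alpha$, where $0\le\alpha<1$ and $\vartheta>-\alpha$. On this whole range the theorem gives
$$\operatorname{Ent}_\Xi(f^2)\le\frac{4}{\sqrt{(1-\alpha)(\vartheta+\alpha)}}\;\mathcal E(f,f).$$

For $p_k=k^{-1/2}$ and $q_k=k^{1/2}$, we have $\inf_k(p_k\wedge q_k)=0$, so [5, Theorem 3.1] gives no log-Sobolev inequality. Our theorem gives one with $\beta=\frac14$.
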